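\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bc}{\mathbb{C}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bd}{\mathbb{D}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\ga}{g_{\mathbf{a}}}
\newcommand{\ha}{h_{\mathbf{a}}}
\newcommand{\teich}{\mathcal{T}_{g,n}}
\newcommand{\tbar}{\overline{\mathcal{T}}_{g,\mathbf{a}}}
\newcommand{\mbar}{\overline{\mathcal{M}}_{g,\mathbf{a}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\CAT}{\mathrm{CAT}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\grad}{grad}

\title{Weil-Petersson completions of Teichm\"uller spaces\\ of cone surfaces are CAT(0)}
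\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for all cone angles less than $2\pi$, the Weil-Petersson completion of the Teichm\"uller space of hyperbolic cone surfaces is a $\CAT(0)$ space. To do so we find the asymptotic form of the metric where cone points collide. We also show that Teichm\"uller space itself is geodesically convex in the chamber of angles where the volume of moduli space is Mirzakhani's polynomial, and in no other chamber.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $\teich$ be the Teichm\"uller space of genus $g$ Riemann surfaces with $n$ labeled points, and fix weights
\begin{equation}\label{adm}
\ba=(a_1,\dots,a_n)\in(0,1]^n,\qquad 2g-2+\sum a_j>0.
\end{equation}
Each $(C,p_1,\dots,p_n)$ carries a unique conformal hyperbolic metric $\ha$ with cone angle $\theta_j=2\pi(1-a_j)$ at $p_j$, where angle zero means a cusp \cite{McOPoi}. Cotangent vectors to $\teich$ are quadratic differentials $\phi$ with at most simple poles at the $p_j$, and they pair with Beltrami differentials by $\langle\phi,\mu\rangle=\int_C\phi\mu$. The conical Weil-Petersson metric $\ga$ of Schumacher and Trapani \cite{STrWei} is dual to the norm
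\[\|\phi\|^2=\int_C\frac{|\phi|^2}{\ha}.\]
It is incomplete. Write $\tbar$ for the metric completion of $(\teich,\ga)$.

For $\ba=(1,\dots,1)$ this is the classical Weil-Petersson metric, whose geometry rests on two results:
\begin{enumerate}[label=(\Roman*)]
\item\label{neg} its sectional curvature is negative, by Tromba \cite{TroNat} and Wolpert \cite{WolChe}; and
\item\label{conv} $\teich$ is geodesically convex, i.e.\ any two points are joined by a geodesic, by Wolpert \cite{WolGeo}.
\end{enumerate}
Together they imply that the completion is $\CAT(0)$ \cite{DWeCla,WolCom,YamGeo}, so that its geodesic triangles are at least as thin as Euclidean ones. This is the starting point for the study of Weil-Petersson geodesics, isometries and harmonic maps.

For general weights it is the symplectic side that is understood. The walls $\sum_{j\in S}a_j=1$, $|S|\geq2$, cut the space of weights into chambers. Anagnostou and Norbury \cite{ANoVol} identified the completion of moduli space with Hassett's space $\mbar$ of weighted stable curves \cite{HasMod}. They showed that the volume is Mirzakhani's polynomial in the chamber where $\theta_j+\theta_k<2\pi$ for all $j\neq k$. The other chambers are treated in \cite{AMNWei,ETuDil}. On the Riemannian side, Schumacher and Trapani \cite{STrWei} extended the curvature formula behind \ref{neg} to angles less than $\pi$. Our main result gives the global geometry in every chamber and on every wall.

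\begin{theorem}\label{main}
For all weights $\ba$ satisfying \eqref{adm}, the completion $\tbar$ is a $\CAT(0)$ space.
\end{theorem}

Local geodesics in a $\CAT(0)$ space are minimising and are determined by their endpoints. This gives a statement about the smooth metric alone.

\begin{corollary}
Every geodesic of $(\teich,\ga)$ minimises length between any two of its points, and two points of $\teich$ are joined by at most one geodesic.
\end{corollary}

The classical argument cannot prove Theorem~\ref{main}, because \ref{conv} fails as soon as a wall is crossed.

\begin{theorem}\label{convexity}
If $\theta_j+\theta_k<2\pi$ for all $j\neq k$ then $(\teich,\ga)$ is geodesically convex. If $\theta_j+\theta_k>2\pi$ for some $j\neq k$ then it is not.
\end{theorem}

We do not decide the borderline case where the largest sum equals $2\pi$. In the second case of the theorem, shortest paths run through surfaces on which cone points have collided. The sign of the curvature on $\teich$ says little about such paths. For example, the universal cover of the complement of two non-orthogonal complex lines in $\bc^2$ is flat, yet its completion is not $\CAT(0)$.

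We therefore need the form of $\ga$ near a collision. Call a maximal set $S$ of at least two coincident labeled points on a weighted stable curve a {\em cluster}. If $\sum_{j\in S}a_j<1$, let $(V_S,g_S)$ be Thurston's cone of flat metrics on the plane with cone angles $\theta_j$, $j\in S$ \cite{ThuSha}, and let $N_S$ be the squared distance to its vertex. These are recalled in Section~\ref{sec:flat}.

\begin{theorem}\label{asymp}
Let $C_0\in\mbar$ have nodes $e$ and clusters $S$, each cluster of total weight less than $1$. Let $g_Y$ be the conical Weil-Petersson metric of the stratum $Y$ through $C_0$. There are local coordinates $s\in Y$, $t_e\in\bc$, $z_S\in V_S$ at $C_0$, and smooth complex valued $1$-forms $b_S$ on $Y$, such that
\begin{equation}\label{expansion}
\ga=\Big(1+O\big(R^2\log\tfrac1R\big)\Big)\Big(g_Y+\sum_e\frac{\pi^3|dt_e|^2}{|t_e|^2L_e^3}+\sum_S\big|dz_S+b_Sz_S\big|^2_{g_S}\Big),
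\end{equation}
where $L_e=\log(1/|t_e|)$ and $R^2=\sum_eL_e^{-1}+\sum_SN_S(z_S)$. If there are no clusters the error is $O(R^2)$.
\end{theorem}

For cusps this is the expansion of Masur \cite{MasExt}, which is sharpened in \cite{DWeCla,WolCom,YamGeo}. The behaviour of the surface metrics themselves at a collision was studied by Mazzeo and Zhu \cite{MZhCon}. The estimate \eqref{expansion} is uniform, however the points of a cluster gather into smaller clusters.

Two further steps lead from Theorem~\ref{asymp} to Theorem~\ref{main}. The first shows that the completed universal cover of the smooth part of $V_S$ is $\CAT(0)$. This is the analogue, for positive weights, of the braid case of conjectures of Allcock \cite{AllCom} and of Panov and Petrunin \cite{PPeRam,PPeBra}. We scale the weights up to the wall and construct a flow along which the link of the cone shrinks. Following short loops through a family of metrics is a method of Klingenberg and Bowditch \cite{BowNot}, and varying the masses of the points is suggested in \cite{PPeBra}.

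The second step passes from the model to the metric. Allcock \cite{AllCom} has a result of this kind for branched covers of smooth Riemannian manifolds, but $\ga$ is singular along the strata. We use minimal discs and the Beckenbach-Rad\'o criterion, in the manner of Lytchak and Wenger \cite{LWeIso}. We prove that the error in \eqref{expansion} is too small for a minimal disc to acquire positive curvature where it meets the boundary.

Section~\ref{sec:flat} treats the flat model. Theorem~\ref{asymp} is proven in Section~\ref{sec:compl}, and Theorems~\ref{main} and~\ref{convexity} in Section~\ref{sec:cat}. Appendix~\ref{app:curv} shows that $\ga$ has non-positive curvature for all angles, and Appendix~\ref{app:int} evaluates an integral. The letters $c$ and $C$ in estimates denote positive constants which may change from line to line.

\section{Colliding cone points}\label{sec:flat}

In this section we study the flat surfaces that are seen on magnifying a collision.

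\subsection{Flat cone metrics on the plane}

Fix a set $S$ with $|S|\geq2$ and weights $a_j>0$, $j\in S$, with
\[A=\sum_{j\in S}a_j<1,\qquad\beta=1-A.\]
Put $V_S=\{z\in\bc^S\mid\sum a_jz_j=0\}$, and let $V_S^\circ$ be the complement of the diagonals $z_i=z_j$. The multivalued form $\alpha_z=\prod(x-z_j)^{-a_j}dx$ defines a flat cone surface $\Pi_z=(\bc,|\alpha_z|^2)$. On $|x|\geq C|z|$, termwise integration gives a coordinate $w$, holomorphic also in $z$, with
\begin{equation}\label{wcoord}
w=x\big(1+O(|z|^2/|x|^2)\big),\qquad\alpha_z=w^{-A}dw.
\end{equation}
So $\Pi_z$ is a cone of angle $2\pi\beta$ whose tip has been blunted. The area lost is
\[N(z)=N_S(z)=\int_\bc\Big(|x|^{-2A}-\prod|x-z_j|^{-2a_j}\Big).\]
The cotangent space at $z\in V_S^\circ$ is $Q_z=\{\psi=\sum c_j(x-z_j)^{-1}dx^2\mid\sum c_j=0\}$, with
\[\langle\psi,v\rangle=-\pi\sum c_jv_j,\qquad\|\psi\|^2=\int_\bc\frac{|\psi|^2}{|\alpha_z|^2}.\]
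Define $g_S$ to be the dual metric, and write $g_S(v)$ for $|v|^2_{g_S}$. We recall three classical facts \cite{CHLGeo,DMoMon,LooUni,ThuSha}, with the reasons for them.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} {\em Locally $N=|F|^2$ and $g_S=|dF|^2$, for a holomorphic chart $F$ with values in a Hermitian vector space, homogeneous of degree $\beta$.} Here $F(z)$ is the class of $\alpha_z$ in twisted cohomology and $|\cdot|^2$ is minus the intersection form. That cohomology is spanned by the conjugates of the forms $\psi/\alpha_z$, $\psi\in Q_z$, which have norm $\|\psi\|$. A residue calculation shows that they pair with $dF(v)$ to give $\pm\langle\psi,v\rangle$. Thus $g_S$ is the complex Hessian of $N$, and is a flat cone metric with radius $\sqrt N$.

\item\label{F2} {\em The holomorphic second derivatives satisfy}
\[\partial^2F(v,v)=\partial F(\Gamma(v,v)),\qquad\Gamma(v,v)_i=-\sum_{j\neq i}a_j\frac{(v_i-v_j)^2}{z_i-z_j}.\]
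This follows from $(z_i-z_j)\partial_i\partial_j\alpha_z=a_j\partial_i\alpha_z-a_i\partial_j\alpha_z$ and translation invariance. So $\Gamma$ is the Christoffel symbol of $g_S$.

\item\label{F3} {\em Near a point $z\neq0$ with clusters $S_i$, the space $V_S$ is isometric to the product of a Euclidean ball with neighbourhoods of the vertices in the $V_{S_i}$, compatibly with diagonals.} Indeed, gluing the tips of planes $\Pi_{z_i}$ into the merged surface by \eqref{wcoord} gives a holomorphic chart in which the lost areas add.
\end{enumerate}

Let $\widetilde V_S$ be the completion of the universal cover of $(V_S^\circ,g_S)$. The aim of this section is the following.

\begin{proposition}\label{flat}
$\widetilde V_S$ is $\CAT(0)$.
\end{proposition}

The proof uses the fact that $N$ is an average of powers of linear forms. Identify $V_S^*$ with $\{\eta\in\bc^S\mid\sum\eta_j=0\}$ by $\eta(z)=\sum\eta_jz_j$, and give it the dual of the Euclidean norm. We show in Appendix~\ref{app:int} that, for a constant $c_\ba>0$,
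\begin{equation}\label{average}
N(z)=c_\ba\int_{|\eta|=1}|\eta(z)|^{2\beta}\,W(\eta)\,d\eta,\qquad W(\eta)=\prod_j|\eta_j|^{2a_j-2}.
\end{equation}
In particular $N(z)$ is comparable to $|z|^{2\beta}$.

\subsection{Variation of the weights}

Keep the ratios $a_j/A$ fixed, so that $V_S$ is fixed, and let $A$ vary in $[A_0,1)$ where $A_0>0$. A dot denotes $\partial/\partial A$. On $V_S^\circ$ define the time dependent vector field
\[\Xi=-\tfrac14\grad\dot N.\]
This is Moser's vector field for the K\"ahler forms of $g_S$. Write $\frac{d}{dA}$ for the derivative along its flow. By \ref{F1}, $\grad N=2z/\beta$ and $dN(z)=2\beta N$, so $d\dot N(z)=2\beta\dot N-2N$. Hence
\begin{equation}\label{dN}
\frac{dN}{dA}=\dot N-\frac1{2\beta}\,d\dot N(z)=\frac N\beta .
\end{equation}
The flow therefore preserves the moving hypersurface $\{\beta N=1\}$. With the metric $g_S/N$, this hypersurface is the link of the cone.

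\begin{lemma}\label{contract}
There is $c_0>0$, independent of $A\in[A_0,1)$, such that on vectors tangent to the link
\[-\frac2\beta\cdot\frac{g_S}N\ \leq\ \frac d{dA}\Big(\frac{g_S}N\Big)\ \leq\ -\frac{2c_0}\beta\cdot\frac{g_S}N.\]
\end{lemma}

\begin{proof}
Given $z$ and $v$, put $f=\eta(v)/\eta(z)$ and $dm=c_\ba|\eta(z)|^{2\beta}W\,d\eta$. The second derivatives of $|\eta(z)|^{2\beta}$ are locally integrable in $z$. So for almost every $z$, which suffices by continuity, \eqref{average} gives
\[g_S(v)=\beta^2\int|f|^2dm,\qquad\partial^2N(v,v)=-A\beta\int f^2dm.\]
By \ref{F2}, $\partial^2N=\partial N\circ\Gamma$, and $\Gamma$ is proportional to $A$. Differentiating in $A$ shows that the $(2,0)$ part of the covariant Hessian of $\dot N$ is
\begin{equation}\label{hess}
(\partial^2\dot N-\partial\dot N\circ\Gamma)(v,v)=\frac1A\,\partial^2N(v,v)=-\beta\int f^2dm.
\end{equation}
The $(1,1)$ part is $\dot g_S$. The Lie derivative of $g_S$ along $\Xi$ is $-\frac12\mathrm{Hess}\,\dot N=-\dot g_S+\beta\re\int f^2dm$. Together with \eqref{dN} this gives
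\[N\frac d{dA}\Big(\frac{g_S}N\Big)(v)=\beta\re\int f^2dm-\beta\int|f|^2dm=-2\beta\int(\im f)^2dm.\]
The first inequality follows. For the second we must show that
\begin{equation}\label{spread}
\int(\im f)^2dm\geq c_0\int|f|^2dm
\end{equation}
when $v$ is tangent to the link. Adding a real multiple of $z$ to such a $v$ leaves the left side unchanged and does not decrease the right side. So it is enough to treat $v=ibz+v'$, with $b\in\br$ and $v'$ orthogonal to $\bc z$ in the Euclidean norm. We may scale so that $|z|=1$. Write $\eta=(y,\eta')$, where $y=\eta(z)$ and $\eta'$ is the restriction of $\eta$ to $z^\perp$. Then $f=ib+\eta'(v')/y$.

Divide $\{y\neq0\}$ into cells $\{r\leq|y|\leq2r\}\times(\text{cube of diameter }r/4)$, with $r$ a power of $2$. A cell $\Delta$ which meets $\{1\leq|\eta|\leq2\}$ lies in $\{\frac14\leq|\eta|\leq5\}$. It is invariant under rotation of $y$, so for Lebesgue measure
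\[\avg_\Delta(\im f)^2=\avg_\Delta\big(b^2+\tfrac12|\eta'(v')/y|^2\big)\geq c\sup_\Delta|f|^2.\]
Away from the origin the hyperplanes $\eta_j=0$ cross normally. So $W$ is locally comparable to a product of powers of independent coordinates, with negative exponents bounded away from $-2$. On a disc, the average of such a power is at most a constant times its infimum. Hence $\avg_\Delta W\leq C\inf_\Delta W$, and
\[\int_\Delta(\im f)^2|y|^{2\beta}W\geq c\int_\Delta|f|^2|y|^{2\beta}W.\]
Summing over these cells and using homogeneity in $\eta$ gives \eqref{spread}. None of the constants depends on $z$, $v$ or $A$.
\end{proof}

\begin{lemma}\label{complete}
The flow of $\Xi$ on the link exists in both directions over any compact interval in $[A_0,1)$.
\end{lemma}

\begin{proof}
Along a flow line $|z|$ is comparable to $1$, and we must show that $z$ does not reach a diagonal. Let $\delta=\min_{i\neq j}|z_i-z_j|$, and let $\varrho$ be the $g_S$-distance to the diagonals. We may suppose both are small. Integration over the discs of radius $\delta/2$ about the $z_j$ gives the first of the inequalities
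\[c\,\delta^{2A}\sum|c_j|^2\leq\|\psi\|^2\leq C\sum|c_j|^2,\]
and the second is immediate. They also hold on a slightly larger interval of $A$, and $\log\|\psi\|^2$ is convex in $A$ by H\"older's inequality. Hence $|\dot g_S|\leq C|\log\delta|\,g_S$. Moving a closest pair of points together along a segment gives $\varrho\leq C\int_0^\delta\tau^{-A}d\tau=C\delta^\beta$. With \eqref{hess} we obtain
\begin{equation}\label{loglip}
|\dot g_S|\leq C|\log\varrho|\,g_S,\qquad|\nabla\Xi|\leq C|\log\varrho|.
\end{equation}

Consider a shortest segment from $z$ to the diagonals. Near its end \ref{F3} applies, and the segment is orthogonal to the Euclidean factor. Start from its point at small distance $\tau$ from the end, and rotate each cluster through a full turn. This loop has length $O(\tau)$ and stays at distance $\tau$ from the diagonals. Its holonomy multiplies the directions along $V_{S_i}$ by $\exp(\pm2\pi i\sum_{j\in S_i}a_j)\neq1$. Since $\Xi$ is single valued, \eqref{loglip} forces its components in these directions to be $O(\tau|\log\tau|)$. Let $\tau\to0$ and integrate \eqref{loglip} along the segment. We find that the component of $\Xi(z)$ along the segment is $O(\varrho|\log\varrho|)$. Integrating the bound for $\dot g_S$ along shortest segments gives the same bound for the rate of change of $\varrho$ with $A$ at fixed $z$. Thus $|d\varrho/dA|\leq C\varrho|\log\varrho|$ almost everywhere along a flow line, and $\varrho$ cannot reach $0$.
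\end{proof}

We use the standard straightening of paths in a complete, locally $\CAT(1)$ length space \cite[Chapter 9]{AKPAle}. Local geodesics close to a given one of length less than $\pi$ are determined by their endpoints and vary continuously with them. Each path $\gamma$ of length less than $\pi$ has a {\em straightening}, which is a local geodesic with the same endpoints and no greater length. It depends continuously on $\gamma$, and equals $\gamma$ if $\gamma$ is a local geodesic. Straightening initial segments deforms $\gamma$ to its straightening through paths no longer than $\gamma$.

\begin{proof}[Proof of Proposition~\ref{flat}]
The space $\widetilde V_S$ is the Euclidean cone over the completed universal cover $\cL_A$ of the smooth part of the link. By Berestovskii's theorem \cite[II.3.14]{BHaMet} we must show that $\cL_{A_0}$ is $\CAT(1)$. If $|S|=2$ it is a line. We proceed by induction on $|S|$.

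The product of the pure braid groups of the clusters in \ref{F3} injects into the pure braid group of $S$, as one sees by forgetting strings. So away from its vertex, $\widetilde V_S$ is locally the product of a Euclidean space with the $\widetilde V_{S_i}$. By induction every $\cL_A$ is locally $\CAT(1)$. It is simply connected, because each loop is homotopic to a nearby loop in the smooth part. By Lemmas~\ref{contract} and~\ref{complete}, for $A<A'$ the flow induces a homeomorphism $\cL_A\to\cL_{A'}$ which multiplies lengths by a factor in the interval
\begin{equation}\label{bilip}
\big[\beta'/\beta,\ (\beta'/\beta)^{c_0}\big],\qquad\beta'=1-A'.
\end{equation}

Let $\gamma_0,\gamma_1$ be local geodesics in $\cL_{A_0}$ with the same endpoints and lengths at most $\ell<\pi$. Their images in each $\cL_A$ have length at most $\ell$. Call $A$ {\em good} if these images are homotopic, with fixed endpoints, through paths whose lengths are bounded by a number less than $\pi$. There is a homotopy from $\gamma_0$ to $\gamma_1$ through broken geodesics of bounded length, so by \eqref{bilip} all $A$ close to $1$ are good.

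Suppose $A'$ is good. The straightening is constant along the homotopy, so the two images have the same straightening. They are therefore homotopic through paths of length at most $\ell$. By \eqref{bilip}, every $A\in[A_0,A']$ with $\beta/\beta'<\pi/\ell$ is then good. After finitely many such steps $A_0$ is good, and so $\gamma_0=\gamma_1$.

Hence points of $\cL_{A_0}$ at distance less than $\pi$ are joined by a unique local geodesic of length less than $\pi$. It is minimising, by straightening, and depends continuously on its endpoints. By Alexandrov's patchwork \cite[II.4.9]{BHaMet}, $\cL_{A_0}$ is $\CAT(1)$.
\end{proof}

\section{The metric completion}\label{sec:compl}

In this section we prove Theorem~\ref{asymp} and deduce the local structure of $\tbar$.

\subsection{Coordinates near the boundary}

A point of $\mbar$ is a nodal curve with labeled smooth points. Coincident points have total weight at most $1$, and each component satisfies the inequality in \eqref{adm} when branches of nodes are given weight $1$. The space $\mbar$ is a compact orbifold \cite{HasMod}.

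Let $C_0$ be as in Theorem~\ref{asymp}. Its normalisation $\Sigma_0$ has a reduced divisor $D$ of special points, namely the branches of nodes and the positions of labeled points. A cluster $S$ lies at a point $q_S$ of weight $A=\sum_{j\in S}a_j$. We omit the index $S$ or $e$ when only one cluster or node is involved. Let $Y$ be a small convex ball about $\Sigma_0$ in the product of the Teichm\"uller spaces of the components. It has coordinates $s$ and parametrises hyperbolic cone surfaces $(\Sigma_s,h_s)$. There are coordinates $w$ at $q_S$, and $\zeta,\zeta'$ at the branches of each node, in which
\[h_s=\frac{|w|^{-2A}|dw|^2}{(1-|w|^{2\beta}/4\beta^2)^2},\qquad\text{respectively}\qquad h_s=\frac{|d\zeta|^2}{|\zeta|^2\log^2|\zeta|}.\]
They come from the developing map and are unique up to rotation. By Lemma~\ref{curv} they can be chosen real analytic in $s$. Fix a small $r_0$ such that they are defined on disjoint discs of radius $3r_0$.

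Let $B\subset\Sigma_s$ be the complement of the discs of radius $r_0$. Build a surface $\Sigma(s,t,z)$ from $B$ as follows. For each cluster, attach the disc $D_S\subset\Pi_{z_S}$ bounded by $|w|=r_0$, using \eqref{wcoord}. For each node, attach the neck $\{\zeta\zeta'=t_e,\ |\zeta|,|\zeta'|\leq r_0\}$. The gluing data extend holomorphically to complex values of $\re s$ and $\im s$, so the classifying map to the deformation space of $C_0$ is real analytic. Its derivative at the origin is invertible, because $s$ runs along the stratum, $t_e$ smooths the node $e$, and to first order the points of $S$ lie at $w=z_j$. So $(s,t,z)$ is an orbifold chart. Its {\em smooth part} is given by $t_e\neq0$ and $z_S\in V_S^\circ$.

\subsection{Asymptotics of the metric}

Put $\epsilon=R^2\log(1/R)$, or $\epsilon=R^2$ if there are no clusters. Let $\Omega\subset D_S$ be the disc bounded by $|w|=\rho$, where $\rho$ is a large fixed multiple of $|z_S|$. Then $\rho^{2\beta}$ is comparable to $N_S(z_S)$, so $\rho\leq\rho^\beta=O(R)$.

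We define an approximate hyperbolic metric $\hat h$ by grafting, as Wolpert does for nodes \cite{WolHyp}. On $D_S$ put
\[\hat h=e^{2\varphi}|\alpha_z|^2,\qquad\varphi=-\chi(|w|/\rho)\log(1-|w|^{2\beta}/4\beta^2),\]
where $\chi$ is a fixed smooth function, zero on $[0,1]$ and one on $[2,\infty)$, and $\varphi=0$ on $\Omega$. On a neck put
\[\hat h=\frac{(\pi/L)^2}{\sin^2(\pi\log|\zeta|/L)}\,\frac{|d\zeta|^2}{|\zeta|^2}.\]
On $r_0\leq|\zeta|\leq2r_0$ this expression is $h_s(1+O(L^{-2}))$, together with its derivatives. We interpolate there, do the same for $\zeta'$, and take $\hat h=h_s$ on the rest of $B$.

\begin{lemma}\label{graft}
On $\Sigma(s,t,z)$ we have $\ha=(1+O(\epsilon))\hat h$.
\end{lemma}

\begin{proof}
Let $\Omega'$ be the union of the discs bounded by $|w|=2\rho$. The curvature of $\hat h$ is $\kappa=-1+O(1)1_{\Omega'}+O(R^2)$. Write $\ha=e^{2u}\hat h$, so that $u$ is bounded and $\Delta u=e^{2u}+\kappa$ for the Laplacian of $\hat h$. On each $D_S$ consider the potential
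\[\frac1{2\pi}\int_{\Omega'\cap D_S}\log\frac1{|x-x'|}\,dA_{\hat h}(x'),\]
and let $p$ be obtained by cutting these off on $r_0/2\leq|w|\leq r_0$. For $|z|=1$ the density $|\alpha_z|^2$ is uniformly bounded in $L^q_{\rm loc}$ when $1<q<1/A$. By scaling, $\Omega'$ has area $O(R^2)$, and
\[0\leq p\leq C\epsilon,\qquad\Delta p=-1_{\Omega'}+O(R^2).\]
For $C_2\gg C_1\gg1$ and small $R$, the function $C_1p+C_2R^2$ is a supersolution of the equation for $u$, and its negative is a subsolution. Punctures are removable for bounded subharmonic functions, so the maximum principle gives $|u|\leq C\epsilon$.
\end{proof}

The next lemma is an exact identity, which is why no assumption is needed on the shape of a cluster. Let $\phi$ be a quadratic differential, holomorphic near $\overline\Omega$ except for simple poles at the $z_j$. Expand it along $\partial\Omega$ as $\sum\phi_mw^mdw^2$. Varying $z$ in the direction $v$, with the exterior of $\Omega$ fixed, gives a Beltrami differential supported in $\Omega$, and hence a number $\langle\phi,v\rangle$. Define $\psi\in Q_z$ by $\langle\psi,v\rangle=\langle\phi,v\rangle$ for all $v\in V_S$.

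\begin{lemma}\label{identity}
We have $\langle\psi,z\rangle=-\pi\phi_{-2}$, and
\[\int_\Omega\frac{|\phi|^2}{|\alpha_z|^2}=\|\psi\|^2+\sum_{m\geq-1}|\phi_m|^2\int_{|w|<\rho}|w|^{2m+2A}-\sum_{m\leq-2}|\phi_m|^2\int_{|w|>\rho}|w|^{2m+2A}.\]
\end{lemma}

\begin{proof}
Let $\xi_v$ be the velocity of $x$ at fixed $w$. It is a holomorphic vector field outside $\Omega$, it is $O(1/x)$ at infinity, and $\partial_v\alpha_z=-d(\alpha_z(\xi_v))$. The Beltrami differential is $\bar\partial$ of a vector field equal to $v_j$ near $z_j$ and to $\xi_v$ near $\partial\Omega$. So
\begin{equation}\label{pairing}
\langle\phi,v\rangle=\frac1{2i}\oint_{\partial\Omega}\phi\,\xi_v-\pi\sum v_j\,\mathrm{Res}_{z_j}\phi.
\end{equation}
For $v=z$ we have $\xi_v=x\partial_x-w\partial_w$, which gives the first claim. The second claim says that $[\phi,\phi]=\|\psi\|^2$ for the Hermitian form
\[[\phi,\phi']=\int_\Omega\frac{\phi\,\overline{\phi'}}{|\alpha_z|^2}-\pi\sum_m\frac{\rho^{2m+2+2A}}{m+1+A}\,\phi_m\overline{\phi'_m}.\]
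If $\phi\in Q_z$ then the contour integral in \eqref{pairing} vanishes, so $\psi=\phi$, and the claim is clear.

Next let $P$ be a polynomial, put $f=P\,dx/\alpha_z$, and consider
\[\phi_P=\alpha_z\,df=\Big(P'+P\sum\frac{a_j}{x-z_j}\Big)dx^2.\]
Integration by parts gives $\oint\phi_P\xi_v=\oint f\,\partial_v\alpha_z=2\pi i\sum a_jv_jP(z_j)$, so $\langle\phi_P,v\rangle=0$. Now apply Stokes' theorem to the single valued form $f\,\overline{\phi'/\alpha_z}$. It is $O(|x-z_j|^{2a_j-1})$ at $z_j$, so only $\partial\Omega$ contributes. There $f=\sum(\phi_P)_mw^{m+1+A}/(m+1+A)$, and we get $[\phi_P,\phi']=0$ for every $\phi'$.

For $P=x^m$ the leading term of $\phi_P$ at infinity is $(m+A)x^{m-1}dx^2$. Hence any rational $\phi$ whose only finite poles are simple poles at the $z_j$ is the sum of some $\phi_P$ and an element of $Q_z$. The claim holds for such $\phi$, and follows in general from Runge's theorem.
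\end{proof}

\begin{proof}[Proof of Theorem~\ref{asymp}]
By Lemma~\ref{graft} we may replace $\ha$ by $\hat h$. Let $\phi$ be a cotangent vector at $\Sigma(s,t,z)$ with $\int|\phi|^2/\hat h=1$. The Laurent modes of $\phi$ are orthogonal on the necks and on the annuli $D_S\setminus\Omega$.

\medskip\noindent{\em Step 1. Clusters.}
Put $\phi^+=\sum_{m\geq-1}\phi_mw^mdw^2$. Let $M_m$ be the integral of $|\phi_m|^2|w|^{2m+2A}$ over $\rho<|w|<2\rho$, so that $\sum M_m=O(1)$. It follows that $\phi_{-2}=O(\rho^\beta)=O(R)$. It also follows that on $r_0/2\leq|w|\leq r_0$ the sum of the modes $m\leq-3$ is $O(\rho^{1+\beta})=O(R^2)$.

For $m\leq-2$, the corresponding integral over $2^k\rho<|w|<2^{k+1}\rho$ is at most $2^{-2\beta k}M_m$, and on this annulus $\varphi=O(2^{2\beta k}\rho^{2\beta})$. There are $O(\log(1/\rho))$ such annuli in $D_S$. So the contribution of these modes to the norm on $D_S\setminus\Omega$ cancels the last sum in Lemma~\ref{identity} up to $O(\epsilon)$. For the modes $m\geq-1$, the weight $e^{-2\varphi}|w|^{2A}$ differs from $1/h_s$ only on $|w|<2\rho$, by a factor $1+O(R^2)$. Hence, with $\psi_S$ as in Lemma~\ref{identity},
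\[\int_{D_S}\frac{|\phi|^2}{\hat h}=\|\psi_S\|^2+\int_{|w|<r_0}\frac{|\phi^+|^2}{h_s}+O(\epsilon).\]

\medskip\noindent{\em Step 2. Necks.}
Write $\phi=\phi^++\phi_e(d\zeta/\zeta)^2+\phi^-$, where $\phi^+$ collects the modes $\zeta^m(d\zeta/\zeta)^2$ with $m\geq1$, and $\phi^-$ does the same for $\zeta'$. Put $\tau=-\log|\zeta|$. The weight $(L/\pi)^2\sin^2(\pi\tau/L)$, extended by zero past the far end of the neck, differs from the cusp weight $\tau^2$ by $O(\tau^4/L^2)$. Integrating mode by mode,
\[\int_{\rm neck}\frac{|\phi|^2}{\hat h}=\frac{L^3}\pi|\phi_e|^2+\int_{|\zeta|<r_0}\frac{|\phi^+|^2}{h_s}+\int_{|\zeta'|<r_0}\frac{|\phi^-|^2}{h_s}+O(R^2).\]
In particular $\phi-\phi^+=O(L^{-3/2})$ on $r_0/2\leq|\zeta|\leq r_0$, and similarly at the other end. The pairing of $\phi$ with $t_e\partial/\partial t_e$ is $\pm\pi\phi_e$.

\medskip\noindent{\em Step 3. The stratum.}
On $\Sigma_s$ consider the differential $\phi$ near $B$, the differentials $\phi^\pm$ on the cusp discs, and $\phi^++\phi_{-2}w^{-2}dw^2$ on the discs about the $q_S$. They agree up to $O(R^2)$ on fixed annuli. Since $H^1(\Sigma_s,K^{\otimes2}(D))=0$, we can correct them, linearly in $\phi$, by terms of size $O(R^2)$ with at most simple poles on $D$. The result is a global section $\phi'$ of $K^{\otimes2}(D+\sum q_S)$.

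Give these sections the norm $\int|\cdot|^2/h_s$, where on each disc $|w|<r_0$ the term in $w^{-2}$ is omitted. Let $\Phi_S$ be the section which has leading term $w^{-2}dw^2$ at $q_S$, has no other double pole, and is orthogonal to $T_s^*Y$. It depends smoothly on $s$. Then $\phi'=\phi_Y+\sum_S\phi_{-2}\Phi_S$ with $\phi_Y\in T_s^*Y$. Since $\phi_{-2}=O(R)$, adding the contributions gives
\begin{equation}\label{isometry}
1=\|\phi_Y\|^2+\sum_e\frac{L_e^3}\pi|\phi_e|^2+\sum_S\|\psi_S\|^2+O(\epsilon).
\end{equation}
So the linear map $\phi\mapsto(\phi_Y,\phi_e,\psi_S)$ is injective, and by a dimension count it is an isomorphism.

Trivialise the family $\Sigma_s$ by diffeomorphisms which preserve $w,\zeta,\zeta'$ on the discs of radius $r_0$. Then $y\in T_sY$ is represented, on both $\Sigma_s$ and $\Sigma(s,t,z)$, by the same Beltrami differential $\nu_y$, supported in $B$. Define $b_S(y)=-\frac1\pi\int\Phi_S\nu_y$. By the first claim of Lemma~\ref{identity}, a tangent vector $(y,dt,dz)$ pairs with $\phi$ to give
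\[\langle\phi_Y,y\rangle\pm\pi\sum_e\phi_e\frac{dt_e}{t_e}+\sum_S\langle\psi_S,dz_S+b_S(y)z_S\rangle+O(R^2|y|).\]
Taking the supremum over $\phi$ and using \eqref{isometry} gives \eqref{expansion}.
\end{proof}

\subsection{Local models}

The completed universal cover $H$ of the metric $\pi^3|dt|^2/|t|^2L^3$ has the form $dr^2+c\,r^6d\vartheta^2$, with $\vartheta\in\br$ and one vertex at $r=0$. It is $\CAT(0)$ \cite{DWeCla,WolCom}. By Lemma~\ref{curv} and Proposition~\ref{flat}, so is the product
\[\cP=Y\times\prod_eH\times\prod_S\widetilde V_S.\]
The function $R$ is Lipschitz on $\cP$, and comparable to the distance from $Y=\{R=0\}$.

\begin{proposition}\label{model}
Each lift of a sufficiently small chart at $C_0$ identifies an open subset of $\tbar$ with an open subset of $\cP$. Given $s_0\in Y$ in the chart, the identification can be changed, preserving $R$, so that the following holds. For curves in $\{|s-s_0|\leq\sigma,\ R\leq R_0\}$, the lengths in $\tbar$ and in $\cP$ agree up to a factor
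\[1+O\big(\sigma R_0+R_0^2\log(1/R_0)\big),\]
uniformly in $s_0$.
\end{proposition}

\begin{proof}
The fundamental group of the smooth part of the chart is the product of the twist groups of the nodes and the pure braid groups of the clusters. The curves around nodes and clusters are essential and pairwise non-isotopic, so this product injects into the mapping class group \cite[Theorem 3.18]{FMaPri}. No non-trivial automorphism of $C_0$ is isotopic to the identity on $(\Sigma_0,D)$, so the orbifold fundamental group also injects. Thus the universal cover of the smooth part embeds in $\teich$. By \eqref{expansion}, $\ga$ is bi-Lipschitz there to the product metric, and the first claim follows on completing.

It remains to remove the forms $b_S$. Let $b_S^0$ be the value of $b_S$ at $s_0$, regarded as a real linear function of the coordinates. Let $e_S$ be the vector dual to $\frac\beta2\re b_S^0$ under $g_Y$ at $s_0$. Put
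\[s'=s+\sum_SN_S(z_S)\,e_S,\qquad z_S'=\exp\big(i\im b_S^0(s-s_0)\big)z_S.\]
This is a homeomorphism which preserves $R$ and is a diffeomorphism on the smooth part. By \ref{F1}, the vector $z_S$ has length $O(R)$ and its Riemannian inner product with $v$ is $\frac\beta2dN_S(v)$. So, on unit vectors and up to $O(\sigma R+R^2)$,
\begin{align*}
|dz_S+b_Sz_S|^2_{g_S}&=|dz'_S|^2_{g_S}+\beta\re b_S^0(ds)\,dN_S,\\
|ds'|^2_{g_Y}&=|ds|^2_{g_Y}+\sum_S\beta\re b_S^0(ds)\,dN_S.
\end{align*}
Hence in the coordinates $(s',t,z')$, the metric \eqref{expansion} is the product metric up to the stated error.
\end{proof}

\section{Geometry of the completion}\label{sec:cat}

\subsection{Minimal discs}

Put $X=\tbar$, and suppose at first that $\ba$ lies on no wall. Then Proposition~\ref{model} applies at every point of $\mbar$. By compactness, every ball of some fixed radius in $X$ lies in a lift of one of finitely many charts. Two things follow. Each loop in $X$ is homotopic to a loop in $\teich$, so $X$ is simply connected. Also, there is $\ell_0>0$ such that closed curves of length $\ell<\ell_0$ bound discs of area at most $C\ell^2$.

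Since $X$ is not locally compact, we look for minimal discs in an ultracompletion $X_\omega$. This is an ultralimit of the constant sequence $X$, and it contains $X$ isometrically. By compactness the projection $X\to\mbar$ extends continuously to $X_\omega$. Over $\mathcal M_{g,n}$ the space $X_\omega$ is locally isometric to $\teich$.

\begin{lemma}\label{fill}
Each $p\in X_\omega$ has a neighbourhood with a Lipschitz function $R\geq0$ such that:
\begin{enumerate}[label=(\roman*)]
\item points with $R=0$ lie over the stratum of $p$, and the others lie over strata of larger dimension;
\item a closed curve of length $\ell$ and diameter at most $\sigma$, on which $R\leq R_0<\frac12$, bounds a Lipschitz disc of area at most
\[\big(1+C\sigma R_0+CR_0^2\log(1/R_0)\big)\frac{\ell^2}{4\pi};\]
\item small balls about $p$ embed in $\CAT(0)$ spaces, with bi-Lipschitz constants tending to $1$ with the radius.
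\end{enumerate}
\end{lemma}

\begin{proof}
Represent $p$ by points $p_k\in X$. Take lifts, containing the $p_k$, of the chart centred at the image of $p$, and let $R$ be the ultralimit of their functions $R$. Then (i) is clear, and (iii) follows from Proposition~\ref{model}.

For (ii), first take a curve in $X$, and let $s_0$ be the $s$ coordinate of one of its points. In $\cP$ the curve lies in a product of balls, of radius $O(\sigma+R_0^2)$ in $Y$ and of radius $O(R_0)$ about the vertices of the other factors. This product is $\CAT(0)$. By Reshetnyak's majorisation theorem \cite[Chapter 9]{AKPAle}, the curve is the boundary of a $1$-Lipschitz map into it from a convex plane region with the same perimeter. By Proposition~\ref{model}, as a map to $X$ this is $(1+\delta)$-Lipschitz, and the region has perimeter at most $(1+\delta)\ell$, where $\delta=O(\sigma R_0+R_0^2\log(1/R_0))$. A curve in $X_\omega$ is an ultralimit of curves in $X$ which satisfy the same bounds up to $o(1)$, and the regions and maps pass to the ultralimit. The plane isoperimetric inequality now gives (ii).
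\end{proof}

We use the following solution of the Plateau problem.

\begin{theorem}[Stadler-Wenger \cite{SWeIso}]\label{plateau}
Let $X$ be a complete length space in which closed curves of length $\ell<\ell_0$ bound discs of area at most $C\ell^2$. Let $\Gamma\subset X$ be a Jordan curve of length less than $\ell_0$. Then there are an ultracompletion $X_\omega$ and a continuous, quasi-conformal $W^{1,2}$ map $u:\overline\bd\to X_\omega$ which spans $\Gamma$ and has least area among all $W^{1,2}$ discs spanning $\Gamma$ in $X_\omega$.
\end{theorem}

Take $\Gamma$ smooth and contained in $\teich$. The metric derivative of a Sobolev map to a $\CAT(0)$ space is almost everywhere Euclidean \cite[\S11]{LWeAre}. By Lemma~\ref{fill}(iii) the same holds for $u$. After a quasi-conformal reparametrisation we may thus assume that $u$ is conformal, with conformal factor $\lambda\in L^2(\bd)$. It is locally H\"older continuous by \cite[Theorem 1.4]{LWeAre}. Over $\mathcal M_{g,n}$ it is a classical branched minimal surface. In particular it is $C^1$ near and up to $\partial\bd$ \cite{HHiSom}.

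Call a function {\em log-subharmonic} if it agrees almost everywhere with a function whose logarithm is subharmonic. This is a local property, and is preserved by sums, mollification and $L^1$ limits.

\begin{proposition}\label{subharm}
The conformal factor $\lambda$ is log-subharmonic on $\bd$.
\end{proposition}

\begin{proof}
Let $Z_k\subset\bd$ be the closed set of points mapped over strata of complex dimension at most $k$. Outside $Z_{3g-4+n}$ the claim follows from Lemma~\ref{curv} and the Gauss equation. By descending induction, assume that it holds outside $Z=Z_k$. We prove it near a point $\zeta_0\in Z_k\setminus Z_{k-1}$. Apply Lemma~\ref{fill} at $u(\zeta_0)$, and work in a small disc about $\zeta_0$. There $Z$ is the zero set of $R\circ u$. Let $d$ denote the Euclidean distance to $Z$. By minimality, the area of $u$ on a disc $B(\zeta,r)$ is at most the area of any other filling of its boundary curve.

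\medskip\noindent{\em Step 1. $\lambda$ is bounded.}
For $\zeta\in Z$ put $E(r)=\int_{B(\zeta,r)}\lambda^2$. By H\"older continuity, Lemma~\ref{fill}(ii) applies to the image of $\partial B(\zeta,r)$ with $\sigma,R_0\leq Cr^\gamma$ for some $\gamma>0$. For almost every $r$,
\[E(r)\leq\frac{1+Cr^\gamma}{4\pi}\Big(\int_{\partial B(\zeta,r)}\lambda\Big)^2\leq(1+Cr^\gamma)\,\frac r2\,E'(r).\]
Integration gives $E(r)\leq Cr^2$, uniformly in $\zeta$. This bounds $\lambda$ almost everywhere on $Z$. For $\zeta\notin Z$ the function $\lambda^2$ is subharmonic on $B(\zeta,d(\zeta))$, which lies in a disc of twice the radius centred on $Z$. So $\lambda$ is bounded off $Z$ too, and $u$ is Lipschitz near $\zeta_0$.

\medskip\noindent{\em Step 2. The isoperimetric error.}
Fix $r=2^{-j}$. For almost every $\zeta$,
\begin{equation}\label{BR}
\big(\avg_{B(\zeta,r)}\lambda^2\big)^{1/2}\leq\avg_{\partial B(\zeta,r)}\lambda+\delta_j(\zeta),
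\end{equation}
with $\delta_j$ as follows. If $d(\zeta)>r$ then $\delta_j(\zeta)=0$, by the isoperimetric inequality for log-subharmonic functions \cite{BRaSub}. If $d(\zeta)\leq r$, let $M=M(\zeta)\leq2r$ be the maximum of $d$ on $\overline B(\zeta,r)$. By Step 1 and Lemma~\ref{fill}(ii) we can take
\[\delta_j(\zeta)=C\big(rM+M^2\log(1/M)\big).\]
We claim that
\begin{equation}\label{small}
\liminf_{j\to\infty}\ r^{-2}\int\delta_j=0.
\end{equation}

Let $G_j=\{r/2j\leq d\leq3r\}$, and let $m_j$ be its area. If $J$ is the largest index for which a given point lies in $G_J$, then all such indices lie in $[J-\log_2(6J),J]$. Hence $\sum_{j\geq2}m_j/\log j<\infty$. Since $\sum1/(j\log j)$ diverges,
\[\liminf j\,m_j=0.\]
If $M(\zeta)\geq r/j$, then $B(\zeta,2r)\cap G_j$ contains a disc of radius $M/2$. By Fubini's theorem, the integral of $M^2$ over these $\zeta$ is at most $Cr^2m_j$. For them $\log(1/M)\leq Cj$. The remaining $\zeta$ have $\delta_j\leq Cr^2/j$. By the Cauchy-Schwarz inequality,
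\[\int\delta_j\leq Cr^2\big(\sqrt{m_j}+j\,m_j+1/j\big),\]
which proves \eqref{small}.

\medskip\noindent{\em Step 3. Mollification.}
Let $f$ be a fixed mollification of $\lambda$ plus a positive constant. By Minkowski's inequality, \eqref{BR} and \eqref{small}, at every $\zeta$ near $\zeta_0$ we have
\[\big(\avg_{B(\zeta,r)}f^2\big)^{1/2}\leq\avg_{\partial B(\zeta,r)}f+o(r^2)\]
along a sequence $r\to0$. Up to $o(r^2)$, the two sides equal $f+r^2\Delta(f^2)/16f$ and $f+r^2\Delta f/4$. Hence $|\nabla f|^2\leq f\Delta f$, that is, $\log f$ is subharmonic. Letting $f\to\lambda$ completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Four cyclically ordered points satisfy the {\em four-point condition} if some plane quadrilateral has the same side lengths and has diagonals at least as long. This condition is closed under limits. A complete length space is $\CAT(0)$ if and only if all quadruples satisfy it \cite[II.1.11]{BHaMet}.

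Suppose $\ba$ lies on no wall. If $\teich$ has real dimension $2$, replace $X$ by $X\times\br$, to which everything above applies. Take four points of $\teich$ with perimeter less than $\ell_0$. After moving them slightly, we can pass a smooth Jordan curve $\Gamma\subset\teich$ through them whose four arcs are as close to minimising as we wish. Let $u$ be a conformal minimal disc spanning $\Gamma$.

Let $\lambda_\delta$ be the radial mollification of $\lambda$ at scale $\delta$, plus $\delta$. By Proposition~\ref{subharm} it is smooth, log-subharmonic and at least $\lambda$. So the disc $|\zeta|\leq1-2\delta$ with the metric $\lambda_\delta|d\zeta|$ has non-positive curvature. It is $\CAT(0)$ in its length metric \cite{ABBGeo}, and $u$ is $1$-Lipschitz on it. Choose preimages on $\partial\bd$ of the four points, and push them radially to this disc, where they satisfy the four-point condition. Since $u$ is $C^1$ up to $\partial\bd$, the lengths of the boundary arcs between them tend to the lengths of the arcs of $\Gamma$ as $\delta\to0$. In the limit we obtain a plane quadrilateral whose diagonals are at least those in $X$. Each of its sides lies between the distance in $X$ and the length of the corresponding arc of $\Gamma$. Letting the arcs approach minimal length gives the four-point condition for the original points.

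By density, all sufficiently small quadruples in $X$ satisfy the condition. The proof of \cite[II.1.11]{BHaMet} then shows that small closed balls are convex and $\CAT(0)$. As $X$ is complete and simply connected, it is $\CAT(0)$ by the Cartan-Hadamard theorem \cite[II.4.1]{BHaMet}.

Finally suppose that $\ba$ lies on a wall. By slightly increasing those $a_j$ which are less than $1$, choose weights on no wall which decrease to $\ba$. By Lemma~\ref{curv} their metrics decrease pointwise to $\ga$, and so their distance functions on $\teich$ decrease to that of $\ga$. The four-point condition passes to the limit and then to the completion.
\end{proof}

\subsection{Geodesic convexity}

\begin{proof}[Proof of Theorem~\ref{convexity}]
Suppose $\theta_j+\theta_k>2\pi$, that is, $A=a_j+a_k<1$. Apply Proposition~\ref{model} at a smooth curve whose only cluster is $S=\{j,k\}$. Here $\widetilde V_S$ is the cone over a line, and the Dehn twist around the two points rotates it by $2\pi\beta$. Let $\tau$ be a power of the twist which rotates by at least $\pi$. Take $p\in\teich$ near the stratum, and let $y$ be a nearest point of the stratum. Let $p_\delta$ be the point of the geodesic $[y,p]$ at distance $\delta$ from $y$. It is at distance $\delta$ from the stratum. So Proposition~\ref{model}, with $s_0=y$, gives $d(p_\delta,\tau p_\delta)=(2+o(1))\delta$. The geodesics from $y$ to $p$ and to $\tau p$ thus meet at angle $\pi$. By Theorem~\ref{main} their union is the only geodesic from $p$ to $\tau p$, and it leaves $\teich$.

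Now suppose $\theta_j+\theta_k<2\pi$ for all $j\neq k$. There are no clusters, and the argument is a version of the non-refraction argument of \cite{DWeCla,WolCom}. Suppose that a unit speed geodesic of $\tbar$ between points of $\teich$ first meets the boundary at time $0$. In the chart centred there, write it as $(s,\xi)$, where $\xi$ lies in $\prod_eH$ and $\xi(0)$ is the vertex $o$. Let $m(T)>0$ be the maximum of $d(o,\xi)$ on $[-T,T]$.

On an interval $I\subset[-T,T]$, keep $s$ and replace $\xi$ by the geodesic $\xi'$ with the same endpoints. The original path minimises energy, and the error in \eqref{expansion} is $O(m(T)^2)$. So the energies satisfy $E(\xi)-E(\xi')\leq CTm(T)^2$. The $\CAT(0)$ inequality gives $d(\xi,\xi')^2\leq|I|\,(E(\xi)-E(\xi'))$ at each time, and hence
\begin{equation}\label{chord}
d(\xi,\xi')\leq CT\,m(T)\quad\text{on }I.
\end{equation}
Taking $I=[0,T]$ and $I=[-T,0]$ gives $m(T/2)=(1+O(T))\,m(T)/2$. So $m(T)/T$ tends to a limit $c_1>0$ as $T\to0$ through powers of $2$.

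Fix a small such value $T_0$, and let $\sigma_\pm:[0,T_0]\to\prod_eH$ be the geodesics from $o$ to $\xi(\pm T_0)$. Repeated use of \eqref{chord}, with convexity of the metric, gives $d(\xi(\pm T),\sigma_\pm(T))\leq CT_0T$ for powers of two $T\leq T_0$. In each factor the $\sigma_\pm$ are radial, and two fixed rays in $H$ are $O(r^3)$ apart at radius $r$. So for small $T$ the midpoint of $\sigma_-(T)$ and $\sigma_+(T)$ is at distance at least $c_1T/3$ from $o$. The midpoint of $\xi(-T)$ and $\xi(T)$ is then at distance at least $(c_1/3-CT_0)T$ from $o$. But by \eqref{chord} with $I=[-T,T]$, this distance is $O(T^2)$. For small $T_0$ this is a contradiction.
\end{proof}

\appendix

\section{Curvature for large cone angles}\label{app:curv}

In this appendix we extend the curvature formula of \cite{STrWei} by analytic continuation in the weights. Recall that $\ha$, and hence $\ga$, increases with $\ba$ \cite[Proposition 2.4]{STrVar}.

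\begin{lemma}\label{curv}
For all $\ba$ satisfying \eqref{adm}, the metrics $\ha$ and $\ga$ vary real analytically over $\teich$, and $\ga$ has non-positive sectional curvature. If $\ba^k\to\ba$ monotonically then $g_{\ba^k}\to\ga$ pointwise.
\end{lemma}

\begin{proof}
The monotone limit of the $h_{\ba^k}$ lies on one side of $\ha$, and by the Gauss-Bonnet formula it has the same area. So it equals $\ha$ almost everywhere, and the last claim follows by monotone convergence.

Use local coordinates $s$ given by Beltrami differentials $\nu_s=\sum s_i\nu_i$, which are smooth and supported in the interior of a compact subsurface $B$ avoiding the labeled points. If $\ha=h|dx|^2$ at $s=0$, write $\ha=e^{2u}h\,|dx+\nu_sd\bar x|^2$ for nearby $s$. Let $\mathcal F$ be the Banach space of bounded functions which are $C^{1/2}$ on $B$. By the maximum principle $(2-\Delta)^{-1}$ has norm $\frac12$ on $L^\infty$. By interior elliptic estimates, the curvature equation for $u\in(2-\Delta)^{-1}\mathcal F$ is a real analytic equation with values in $\mathcal F$, and its linearisation is $\Delta-2$. So $u$ is analytic in $s$ in the supremum norm, and $\ga$ is analytic. The bounds are locally uniform in $\ba$, even as $a_j\to1$. Hence the convergence $g_{\ba^k}\to\ga$ holds with all derivatives, and for the curvature we may assume all $a_j<1$.

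Let $\mu,\nu$ be tangent vectors, represented in the form $\bar\phi/\ha$, and write $\mu\bar\nu=f_1+if_2$. The Tromba-Wolpert formula expresses the curvature $\mathrm{Riem}(\mu,\nu,\nu,\mu)$ as a fixed positive multiple of
\begin{equation}\label{TW}
-\iint G(p,p')\Big(|\mu(p)|^2|\nu(p')|^2-f_1(p)f_1(p')+3f_2(p)f_2(p')\Big)\,dA\,dA',
\end{equation}
where $G$ is the kernel of $(2-\Delta)^{-1}$. By \cite[Theorem 7.6]{STrWei} the formula holds when all $a_j\in(\frac12,1)$.

As in \cite[\S2]{STrWei}, write $\ha=\exp(v+\sum a_j\Psi_j)\,h_0$, where $h_0$ is a smooth metric and $\Psi_j=-\log|x|^2$ near $p_j$. For $q>1$ close to $1$, the equation for $v\in W^{2,q}$ takes values in $L^q$, is analytic in $(\ba,s,v)$, and has invertible linearisation. So the curvature tensor is analytic in $\ba$. The densities $\mu\bar\nu\,dA$ are $O(|x|^{2a_j-2})$, and are analytic in $\ba$ with values in $L^q$. Applying $G$ gives analytic functions of $\ba$ with values in $W^{2,q}\subset C^0$. So \eqref{TW} is also analytic in $\ba$. The weights in $(0,1)^n$ satisfying \eqref{adm} form a convex open set which meets $(\frac12,1)^n$, so the formula holds on all of it.

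The sign now follows as in \cite{WolChe}. The kernel $G$ is symmetric and positive, and defines a positive operator. After symmetrising in $p$ and $p'$, the first two terms in the bracket have a non-negative sum, and the third has a non-negative integral.
\end{proof}

\section{The area of a blunted cone}\label{app:int}

In this appendix we prove \eqref{average}. Insert a factor $e^{-\delta|x|^2}$ in the integral which defines $N$, and use
\[|x|^{-2a}=\frac1{\Gamma(a)}\int_0^\infty u^{a-1}e^{-u|x|^2}du\]
for each point. Put $U=\sum u_j$. The integral over $x$ is Gaussian and is $O(\min(1,1/U))$, uniformly in $\delta$. Since $0<A<1$, we may let $\delta\to0$ by dominated convergence, to get
\[N(z)=c\int\frac{1-e^{-q}}U\prod u_j^{a_j-1}du_j,\qquad q=\min_x\sum u_j|x-z_j|^2.\]
The Hermitian form $\sum|\eta_j|^2/u_j$ on $V_S^*$ is dual to $q$, and its determinant is a constant times $U/\prod u_j$. Hence
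\[\frac{1-e^{-q}}U=c\int_{V_S^*}\big(1-\cos(2\re\eta(z))\big)\prod u_j^{-1}e^{-|\eta_j|^2/u_j}\,d\eta.\]
The integrand is non-negative, and $\int_0^\infty u^{a-2}e^{-|\eta|^2/u}du=\Gamma(1-a)|\eta|^{2a-2}$. Changing the order of integration gives
\[N(z)=c\int_{V_S^*}\big(1-\cos(2\re\eta(z))\big)\,W(\eta)\,d\eta.\]
The measure $W\,d\eta$ is invariant under multiplication by unit complex numbers, and is homogeneous of degree $-2\beta$. Finally, since $0<\beta<1$,
\[\int_0^{2\pi}\!\!\int_0^\infty\big(1-\cos(2r\re(e^{i\vartheta}y))\big)\,r^{-1-2\beta}\,dr\,d\vartheta=c\,|y|^{2\beta}.\]
Passing to polar coordinates now gives \eqref{average}.

\begin{thebibliography}{99}

\bibitem{ABBGeo} Alexander, S., Berg, I. and Bishop, R.
\emph{Geometric curvature bounds in Riemannian manifolds with boundary.}
Trans. Amer. Math. Soc. {\bf 339} (1993), 703-716.

\bibitem{AKPAle} Alexander, S., Kapovitch, V. and Petrunin, A.
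\emph{Alexandrov geometry: foundations.}
Graduate Studies in Mathematics {\bf 236}, Amer. Math. Soc. (2024).

\bibitem{AllCom} Allcock, D.
\emph{Completions, branched covers, Artin groups, and singularity theory.}
Duke Math. J. {\bf 162} (2013), 2645-2689.

\bibitem{AMNWei} Anagnostou, L., Mullane, S. and Norbury, P.
\emph{Weil-Petersson volumes, stability conditions and wall-crossing.}
arXiv:2310.13281.

\bibitem{ANoVol} Anagnostou, L. and Norbury, P.
\emph{Volumes of moduli spaces of hyperbolic surfaces with cone points.}
arXiv:2212.13701.

\bibitem{BRaSub} Beckenbach, E. and Rad\'o, T.
\emph{Subharmonic functions and surfaces of negative curvature.}
Trans. Amer. Math. Soc. {\bf 35} (1933), 662-674.

\bibitem{BowNot} Bowditch, B.
\emph{Notes on locally CAT(1) spaces.}
Geometric group theory (Columbus, 1992), de Gruyter (1995), 1-48.

\bibitem{BHaMet} Bridson, M. and Haefliger, A.
\emph{Metric spaces of non-positive curvature.}
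Springer (1999).

\bibitem{CHLGeo} Couwenberg, W., Heckman, G. and Looijenga, E.
\emph{Geometric structures on the complement of a projective arrangement.}
Publ. Math. IH\'ES {\bf 101} (2005), 69-161.

\bibitem{DWeCla} Daskalopoulos, G. and Wentworth, R.
\emph{Classification of Weil-Petersson isometries.}
Amer. J. Math. {\bf 125} (2003), 941-975.

\bibitem{DMoMon} Deligne, P. and Mostow, G.
\emph{Monodromy of hypergeometric functions and non-lattice integral monodromy.}
Publ. Math. IH\'ES {\bf 63} (1986), 5-89.

\bibitem{ETuDil} Eberhardt, L. and Turiaci, G.
\emph{2D dilaton gravity and the Weil-Petersson volumes with conical defects.}
Comm. Math. Phys. {\bf 405} (2024).

\bibitem{FMaPri} Farb, B. and Margalit, D.
\emph{A primer on mapping class groups.}
Princeton University Press (2012).

\bibitem{HasMod} Hassett, B.
\emph{Moduli spaces of weighted pointed stable curves.}
Adv. Math. {\bf 173} (2003), 316-352.

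\bibitem{HHiSom} Heinz, E. and Hildebrandt, S.
\emph{Some remarks on minimal surfaces in Riemannian manifolds.}
Comm. Pure Appl. Math. {\bf 23} (1970), 371-377.

\bibitem{LooUni} Looijenga, E.
\emph{Uniformization by Lauricella functions: an overview of the theory of Deligne-Mostow.}
arXiv:math/0507534.

\bibitem{LWeAre} Lytchak, A. and Wenger, S.
\emph{Area minimizing discs in metric spaces.}
Arch. Ration. Mech. Anal. {\bf 223} (2017), 1123-1182.

\bibitem{LWeIso} Lytchak, A. and Wenger, S.
\emph{Isoperimetric characterization of upper curvature bounds.}
Acta Math. {\bf 221} (2018), 159-202.

\bibitem{MasExt} Masur, H.
\emph{The extension of the Weil-Petersson metric to the boundary of Teichm\"uller space.}
Duke Math. J. {\bf 43} (1976), 623-635.

\bibitem{MZhCon} Mazzeo, R. and Zhu, X.
\emph{Conical metrics on Riemann surfaces, I: the compactified configuration space and regularity.}
Geom. Topol. {\bf 24} (2020), 309-372.

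\bibitem{McOPoi} McOwen, R.
\emph{Point singularities and conformal metrics on Riemann surfaces.}
Proc. Amer. Math. Soc. {\bf 103} (1988), 222-224.

\bibitem{PPeRam} Panov, D. and Petrunin, A.
\emph{Ramification conjecture and Hirzebruch's property of line arrangements.}
Compos. Math. {\bf 152} (2016), 2443-2460.

\bibitem{PPeBra} Panov, D. and Petrunin, A.
\emph{Braid spaces have no geodesic loops.}
arXiv:2610.27437.

\bibitem{STrVar} Schumacher, G. and Trapani, S.
\emph{Variation of cone metrics on Riemann surfaces.}
J. Math. Anal. Appl. {\bf 311} (2005), 218-230.

\bibitem{STrWei} Schumacher, G. and Trapani, S.
\emph{Weil-Petersson geometry for families of hyperbolic conical Riemann surfaces.}
Michigan Math. J. {\bf 60} (2011), 3-33. Numbering as in arXiv:0809.0058.

\bibitem{SWeIso} Stadler, S. and Wenger, S.
\emph{Isoperimetric inequalities vs.\ upper curvature bounds.}
arXiv:2309.11329.

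\bibitem{ThuSha} Thurston, W.
\emph{Shapes of polyhedra and triangulations of the sphere.}
Geom. Topol. Monogr. {\bf 1} (1998), 511-549.

\bibitem{TroNat} Tromba, A.
\emph{On a natural algebraic affine connection on the space of almost complex structures and the curvature of Teichm\"uller space with respect to its Weil-Petersson metric.}
Manuscripta Math. {\bf 56} (1986), 475-497.

\bibitem{WolChe} Wolpert, S.
\emph{Chern forms and the Riemann tensor for the moduli space of curves.}
Invent. Math. {\bf 85} (1986), 119-145.

\bibitem{WolGeo} Wolpert, S.
\emph{Geodesic length functions and the Nielsen problem.}
J. Diff. Geom. {\bf 25} (1987), 275-296.

\bibitem{WolHyp} Wolpert, S.
\emph{The hyperbolic metric and the geometry of the universal curve.}
J. Diff. Geom. {\bf 31} (1990), 417-472.

\bibitem{WolCom} Wolpert, S.
\emph{Geometry of the Weil-Petersson completion of Teichm\"uller space.}
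Surveys in Differential Geometry {\bf 8} (2003), 357-393.

\bibitem{YamGeo} Yamada, S.
\emph{On the geometry of Weil-Petersson completion of Teichm\"uller spaces.}
Math. Res. Lett. {\bf 11} (2004), 327-344.

\end{thebibliography}
\end{document}
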